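\documentclass[aps,pre,twocolumn,10pt,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cc}{\chi_{\rm con}}
\newcommand{\cd}{\chi_{\rm dis}}
\newcommand{\kT}{k_BT}

\begin{document}

\title{Yield in Amorphous Solids: Exact Bounds on the Width of the Transition and on Its Correlation Length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A well annealed glass fails abruptly under shear, and this failure has been described as a spinodal point with disorder. The description rests on mean-field theory and on simulations, which suggest a transition of width $N^{-1/2}$ and a divergent correlation length. We derive exact bounds on both for particles with general smooth interactions in any dimension $d\ge2$. Take an equilibrated glass, sheared at its own temperature $T$ at any rate, or followed in strain at any temperature. The slope $\cc$ of any observable and its sample-to-sample susceptibility $\cd$ then obey $\cd\ge(\kT/\mu)\cc^2$, where $\mu$ is a shear modulus. Hence the width is at least of order $(\kT/V\mu)^{1/2}$, a singular loading curve forces a divergent correlation length, and the finite-size exponent obeys $\nu\ge2/d$. If the initial response is elastic and the yield strain has a limit law on the scale $N^{-1/2}$, that law contains an independent Gaussian of known variance. For athermal quasistatic shear of particles the inequalities hold with a coefficient that measures how yield depends on preparation. In elastoplastic models they hold for every elastic kernel, with no such coefficient.
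\end{abstract}

\maketitle

\section{Introduction}

Glasses, pastes and foams sustain a shear load only up to a point. Beyond it they flow, and if they are well annealed the change is sudden, with a shear band cutting through the sample. The same sequence is seen in materials that have little else in common, so one would like to know which of its features follow from statistical mechanics alone.

Procaccia, Rainone and Singh~\cite{PRS}, building on Refs.~\cite{JPRS,PPRS} and on mean-field theory~\cite{RUYZ,UZ}, proposed that yield is a spinodal point with disorder. Their order parameter is the overlap $Q_{12}$, the fraction of particles that lie at nearly the same position in two replicas of one glass. In athermal quasistatic (AQS) simulations in two dimensions they found that the largest slope of the mean overlap grows with the number of particles as $S\sim N^\theta$, with $\theta=0.41\pm0.09$, and they argued for $\theta=1/2$. They also reported a four-point susceptibility of peak height $\sim\sqrt N$ and a correlation length with exponent $\nu\approx2.4$.

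Later work separated the slope of the mean stress, $\cc$, from its sample-to-sample variance times the system size, $\cd$. In stable glasses the peaks scale as $\cd\sim N$, with $\cc\sim N^{0.5}$ in three dimensions~\cite{O18} and $\cc\sim N^{0.3}$ in two~\cite{O20}. The ratio $\cd/\cc^2$ is read as the variance of an effective random field. It has been calculated in a mean-field elastoplastic model~\cite{RT}, while finite-dimensional versions of that model have been simulated~\cite{R22}. Whether the spinodal survives in large samples is disputed, since rare weak regions~\cite{NBT,PGW,O22} or a linear instability~\cite{BCF} may act first. As far as we know, none of these scaling laws has been derived, even as an inequality, for particles in finite dimension.

Our aim is to supply such inequalities, without assuming any mechanism of failure. The central one is
\begin{equation}
\frac{\cd}{\cc^2}\ \ge\ \frac{\kT}{\mu}\ .
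\label{intro}
\end{equation}
It holds at every strain and every system size, and its constant can be measured before any load is applied. From it we obtain $\theta\le1/2$ with an explicit amplitude, and a proof that a sharp transition requires a divergent correlation length. We also identify a part of the random field exactly: it is the shear stress frozen in from the parent liquid.

The tools are borrowed. The model for Eq.~(\ref{intro}) is the Schwartz--Soffer inequality for random-field magnets~\cite{SS}, which was argued to extend to driven magnets in Ref.~\cite{DS}. The bound on $\nu$ follows Chayes \emph{et al.}~\cite{CCFS}. Berthier \emph{et al.}~\cite{B05} bounded dynamic correlations in liquids by the square of a response, and related speed limits are known in stochastic thermodynamics~\cite{ID}. Such arguments need a control parameter that changes the law of the disorder, whereas the strain seems to act on the dynamics. The step that makes them apply to yield is to move the whole strain dependence into the distribution of the initial state.

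Section~\ref{yield} carries out this step and bounds the width of the transition. Section~\ref{crit} turns to the correlation length, and Sect.~\ref{law} to the distribution of the yield strain. Athermal loading, including the replica protocol of Ref.~\cite{PRS}, is treated in Sect.~\ref{athermal}. Section~\ref{summary} collects what is proved and what remains open. The longer derivations are in the appendices.

\section{Mechanical Yield, Response and Frozen Stress}
\label{yield}

\subsection{The ensemble and the loading protocols}

Consider $N$ particles in a volume $V=L^d$ at density $\rho=N/V$, with Lees--Edwards boundary conditions. A state $X$ consists of the particle positions and the offset $\omega$ (mod 1) between periodic images. The affine shear $\Lambda_\gamma$ sends $x_i\to x_i+\gamma y_i$ and $\omega\to\omega+\gamma$. It obeys $\Lambda_\gamma\Lambda_\delta=\Lambda_{\gamma+\delta}$ and preserves the volume element $dX$. The energy $U(X)$ is a sum of smooth pair potentials $v$ of finite range, which may have a power-law repulsive core. If the dynamics uses momenta, they are included in $X$ and $U$ and are left unchanged by $\Lambda_\gamma$. The shear stress is defined by $V\sigma(X)=\partial_\gamma U(\Lambda_\gamma X)|_{\gamma=0}$.

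Samples are drawn from the equilibrium distribution $P_0(X)\propto e^{-\beta U(X)}$ of the parent liquid, $\beta=1/\kT$. We let the offset be distributed along with the positions; Appendix~\ref{appA} shows that its value at the measurement may be fixed instead. The integral of $e^{-\beta U(\Lambda_\gamma X)}$ does not depend on $\gamma$. Differentiating it once and twice gives $\E\sigma=0$ and
\begin{equation}
\beta V\,\E\sigma^2=G_\infty\equiv\frac1V\,\E\sum_{i<j}y_{ij}^2\,
\frac{\partial^2v}{\partial x_{ij}^2}\ ,
\label{Ginf}
\end{equation}
where $\E$ denotes the average over all randomness. This is the instantaneous shear modulus~\cite{ZM}. Whenever we take $N\to\infty$ we assume, as usual, that it stays bounded.

An experiment has two stages. In the \emph{loading stage} the strain $\gamma=u+nh$, with $0\le u<h$, is applied as one affine step of size $u$ followed by $n$ steps of size $h$. After each step the system relaxes at fixed offset by a Markov rule $K$. We require only that $K$ leave $P_0$ invariant. In the \emph{measurement stage} the final state is processed in any way that does not refer to $\gamma$, possibly using fresh random numbers, and a number $A$ is returned.

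Two standard protocols have this form.

(i) \emph{Thermal loading.} Here $K$ is molecular, Brownian or Monte Carlo dynamics, run for a time $\tau$ at temperature $T$. The shear rate $h/\tau$ is arbitrary and may go to zero with growing $N$. This describes a glass that is equilibrated, for example by swap moves, and then sheared at the same temperature.

(ii) \emph{State following and step strain.} Here $K$ is the identity, so the final state is the affinely sheared parent. In the measurement stage it can serve as the reference configuration of the Franz--Parisi construction~\cite{FP,RUYZ}, with distances measured in the sheared frame. Replicas are sampled around it at any temperature, and $A$ can be their overlap $Q_{12}$. Alternatively it can be quenched to zero temperature and then strained by a fixed further amount in AQS conditions.

Let $X_0$ be the initial state, $\sigma_0=\sigma(X_0)$ its stress, and $X_1$ the state after the first step and relaxation. Adapting the language of Ref.~\cite{PRS}, a \emph{patch} is the set of realizations that share $X_1$. In case (ii) it is labeled by the parent. Brackets denote the average within a patch and an overline the average over patches. We write $\bar A=\overline{\langle A\rangle}$ and define
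\begin{equation}
\cc=\Big|\frac{d\bar A}{d\gamma}\Big|\ ,\qquad
\cd=V\Big(\overline{\langle A\rangle^2}-\bar A^2\Big)\ .
\label{defs}
\end{equation}
The total variance of $A$ is at least the patch-to-patch variance, so lower bounds on $\cd$ apply to it as well.

\subsection{Response and fluctuations}

Raising the strain by $d\gamma$ can be accomplished by enlarging the \emph{first} step, where the system is still in equilibrium. The rest of the experiment, failure included, is then unchanged as a procedure. In Appendix~\ref{appA} we show that this gives, for any observable, step size and relaxation rule,
\begin{equation}
\frac{d\bar A}{d\gamma}=\beta V\,\E[\sigma_0A]\ .
\label{response}
\end{equation}
Equation~(\ref{response}) is a finite-step form of the transient time correlation formula~\cite{ME,FC}.

Given $X_1$, the variables $\sigma_0$ and $A$ are independent. Since $\E\sigma_0=0$,
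\begin{equation}
\E[\sigma_0A]=\overline{\langle\sigma_0\rangle\,(\langle A\rangle-\bar A)}\ .
\label{split}
\end{equation}
Define the modulus
\begin{equation}
\mu\equiv\sup_{0\le u<h}\beta V\,\overline{\langle\sigma_0\rangle^2}\ \le\ G_\infty\ ,
\label{mu}
\end{equation}
where the inequality follows from $\langle\sigma_0\rangle^2\le\langle\sigma_0^2\rangle$ and Eq.~(\ref{Ginf}). It measures the stress fluctuations that survive one relaxation. In case (ii), $\mu=G_\infty$. For dynamics with detailed balance, the value of the average at $u=0$ is the equilibrium stress relaxation function at time $2\tau$, whose plateau is the shear modulus of the glass~\cite{YM}.

The Cauchy--Schwarz inequality applied to Eq.~(\ref{split}) now gives our main result. \emph{For every protocol of the above form, every $N$ and every observable,}
\begin{equation}
\cc^2(\gamma)\ \le\ \beta\mu\,\cd(\gamma)\ .
\label{main}
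\end{equation}
The constant cannot be lowered. In case (ii), with $A=\sigma$ and $\gamma=0$, both sides equal $G_\infty^2$ for any liquid.

\subsection{System size dependence}

Let $0\le A\le1$, as for the overlap or for the indicator that a sample has failed. Then $\cd\le V\bar A(1-\bar A)$, and Eq.~(\ref{main}) becomes
\begin{equation}
\Big|\frac{d}{d\gamma}\arcsin\sqrt{\bar A}\,\Big|\le\frac1{2w}\ ,\qquad
w\equiv\sqrt{\frac{\kT}{V\mu}}\ .
\label{arcsin}
\end{equation}
In particular the largest slope obeys
\begin{equation}
S\equiv\sup_\gamma\cc\ \le\ \frac12\sqrt{\frac{\mu N}{\rho\,\kT}}\ ,
\quad\text{so that}\quad\theta\le\frac12\ .
\label{theta}
\end{equation}
A passage from $\bar A=1/4$ to $\bar A=3/4$ changes the arcsine by $\pi/6$. It therefore takes a strain of at least $\pi w/3$.

\subsection{Concluding this section}

In these protocols the exponent $\theta=1/2$ is the largest one possible. The exponent $\theta=1$ of a first-order transition without disorder is excluded, whatever the interactions and however slow the loading. The ratio $\cd/\cc^2$ may grow with $N$, but it cannot fall below $\kT/\mu$.

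\section{Criticality and the Correlation Length}
\label{crit}

\subsection{Correlation functions}

Let $A=N^{-1}\sum_ia_i$ with $0\le a_i\le1$. For the overlap, $a_i=1$ when particle $i$ is at nearly the same place in both replicas. Put $\alpha_i=\langle a_i\rangle-\bar A$ and define
\begin{equation}
G_{\rm dis}(\bm r)=\frac V{N^2}\,
\overline{\sum_{i\ne j}\alpha_i\alpha_j\,\delta(\bm r-\bm r_{ij})}\ ,
\label{Gdis}
\end{equation}
where $\bm r_{ij}$ is the shortest separation of the two particles in $X_1$. Since $|\alpha_i|\le1$, this function is bounded in magnitude by the pair distribution function. In replica language it correlates $Q_{12}$ with $Q_{34}$. It drops out of the three correlators studied in Ref.~\cite{PRS}, although it is the most singular one in mean-field theory~\cite{FPRR}.

The terms $i=j$ contribute at most $1/\rho$ to $\cd$. Equation~(\ref{main}) therefore gives
\begin{equation}
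\int d^dr\,G_{\rm dis}(\bm r)\ \ge\ \frac{\kT}{\mu}\,\cc^2-\frac1\rho\ .
\label{sumrule}
\end{equation}
If $|G_{\rm dis}|\le Be^{-|\bm r|/\xi}$, then
\begin{equation}
\xi^d\ \ge\ \frac1{c_dB}\Big(\frac{\kT}{\mu}\,\cc^2-\frac1\rho\Big)\ ,
\label{xi}
\end{equation}
with $c_2=2\pi$ and $c_3=8\pi$.

These bounds pass to the thermodynamic limit through the integrated form of Eq.~(\ref{main}),
\begin{equation}
|\bar A(\gamma_2)-\bar A(\gamma_1)|\le\int_{\gamma_1}^{\gamma_2}d\gamma\,\sqrt{\beta\mu\,\cd}\ .
\end{equation}
If $\cd$ is bounded on an interval uniformly in $N$, the limiting curve has a bounded slope there. Consequently, \emph{if the limiting curve has a jump or an infinite slope at $\gamma_S$, no integrable function bounds $G_{\rm dis}$ uniformly in $N$ on any neighborhood of $\gamma_S$.} In this sense the correlation length must diverge.

At a spinodal, $\bar A$ varies as $\epsilon^{1/2}$ with $\epsilon=\gamma_S-\gamma$. Its mean slope between $\epsilon$ and $2\epsilon$ is then of order $\epsilon^{-1/2}$. Somewhere in that range $\cd$ is at least of order $1/\epsilon$, and for bounded $B$ the length $\xi$ is at least of order $\epsilon^{-1/d}$.

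The argument applies equally to a plain discontinuity. A growing correlation length is thus necessary for a spinodal, but is not by itself evidence for one.

\subsection{The finite-size length}

A second length can be defined with no assumption on the shape of the correlator. Let $\xi_{\rm fs}(\epsilon)$ be the smallest size $L$ at which at most a quarter of the samples have failed at $\gamma_S-\epsilon$ and at least three quarters at $\gamma_S+\epsilon$. By Eq.~(\ref{arcsin}) this requires $2\epsilon\ge\pi w/3$, that is,
\begin{equation}
\xi_{\rm fs}\ \ge\ \Big(\frac{\pi^2}{36}\,\frac{\kT}{\mu}\Big)^{1/d}\epsilon^{-2/d}\ .
\label{nu}
\end{equation}
If $\xi_{\rm fs}\sim\epsilon^{-\nu}$, then $\nu\ge2/d$. As in other disordered systems, this length need not coincide with the decay length of a correlator~\cite{PSZ}. Indeed $\theta=1/2$ corresponds to $\nu=2/d$ for $\xi_{\rm fs}$, so the length with $\nu\approx2.4$ in Ref.~\cite{PRS} cannot be the one that sets a width $N^{-1/2}$.

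\section{The Distribution of the Yield Strain}
\label{law}

We can say more by comparing strains that differ by a finite amount. In this section all steps have size $h$, and $X_k$ is the state after $k$ of them. The work done up to the strain $\delta=kh$ is
\begin{equation}
W_\delta=\sum_{l=0}^{k-1}\big[U(\Lambda_hX_l)-U(X_l)\big]\ .
\end{equation}
For any bounded functional $F$ of the trajectory,
\begin{equation}
\E\big[F(X_k,X_{k+1},\dots)\,e^{-\beta W_\delta}\big]=\E\big[F(X_0,X_1,\dots)\big]\ .
\label{work}
\end{equation}
This is a form of the Jarzynski--Crooks relation~\cite{J,C}, rederived in Appendix~\ref{appB}. It says that the ensemble at strain $\gamma$ is the ensemble at $\gamma+\delta$, reweighted by the work done in the \emph{first} $\delta$ of loading.

Take $0\le A\le1$, $a=\bar A(\gamma+\delta)$ and $b=\bar A(\gamma)$. Jensen's inequality gives $a\ln(a/b)\le\beta\,\E[AW_\delta]$, and likewise for $1-A$. Adding the two,
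\begin{equation}
a\ln\frac ab+(1-a)\ln\frac{1-a}{1-b}\ \le\ \beta\,\E W_\delta\ ;
\label{KL}
\end{equation}
compare Ref.~\cite{VJ}. The mean work is $V$ times the area under the stress vs.\ strain curve up to $\delta$. The beginning of that curve thus limits how abruptly anything can happen later. For example, if half of the samples have failed at $\gamma+\delta$, a fraction of at least $\frac14\exp(-2\beta\,\E W_\delta)$ have already failed at $\gamma$.

For the rest of this section we add one hypothesis, namely that the response to very small strains is elastic. Let $\mu_0>0$ be the elastic slope, put $w_0=(\beta V\mu_0)^{-1/2}$, and let $h/w_0\to0$ as $N\to\infty$. We assume that for each fixed $x>0$, with $\delta=xw_0$ rounded down to a multiple of $h$,
\begin{equation}
W_\delta=V\big(\sigma_f\delta+\tfrac12\mu_0\delta^2\big)+o(\kT)
\label{elastic}
\end{equation}
in probability, and that $Z=\sigma_f/(\mu_0w_0)$ tends to a standard normal variable. Here $\sigma_f$ is the stress frozen into the sample. The stated variance is the one for which $e^{-\beta W_\delta}$ keeps unit mean in the limit.

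The first consequence is a sharp form of Eq.~(\ref{theta}). For $0\le A\le1$, uniformly in $\gamma$ and $A$,
\begin{equation}
|\bar A(\gamma+\delta)-\bar A(\gamma)|\le2\Phi(x/2)-1+o(1)\ ,
\label{sharp}
\end{equation}
where $\Phi$ is the normal distribution function. The slope on the scale $w_0$ is therefore at most $1/(\sqrt{2\pi}\,w_0)$.

The second concerns the data collapse of yield strains. Let $\gamma_Y=nh$, where $n$ is the first index at which $(X_n,X_{n+1},\dots)$ meets a fixed criterion of failure, such as a stress drop of prescribed size. \emph{Suppose that $(\gamma_Y-\gamma^*)/w_0$ has a limit law, for some $N$-dependent $\gamma^*$ with $\gamma^*/w_0\to\infty$. Then}
\begin{equation}
\gamma_Y=\gamma^*-\frac{\sigma_f}{\mu_0}+w_0R\ ,
\label{conv}
\end{equation}
\emph{where $R$ has a limit law and is asymptotically independent of $\sigma_f$.} Both consequences are proved in Appendix~\ref{appB}.

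The scaling function of the yield strain is thus a Gaussian of variance $w_0^2=\kT/(V\mu_0)$ convolved with another law. It is analytic and everywhere positive, and its Fourier transform decays at least like a Gaussian. Weibull and Fr\'echet laws vanish on a half-line, and the transform of a Gumbel law decays only exponentially. \emph{A width of order $N^{-1/2}$ is therefore incompatible with all three extreme-value laws.}

The Gaussian part cannot be enlarged in general. Take a single strain coordinate $e$, with $U=V\mu_0e^2/2$ and $\Lambda_\gamma e=e+\gamma$, that fails when $e>\gamma_S$. Then the limit of $R$ vanishes, and Eq.~(\ref{sharp}) is attained for an interval centered on $\gamma_S$.

\section{Athermal Quasistatic Loading}
\label{athermal}

Energy minimization does not preserve $P_0$, so Eq.~(\ref{response}) does not apply to a strain accumulated in AQS steps. Some further input is unavoidable here. If the quench always returns the same perfect crystal, the AQS yield strain does not fluctuate at all. The input we need is that yield depends on preparation.

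\subsection{Particle glasses}

Let $\lambda$ be a parameter that enters the experiment only through the probability density of its random input. Let $s$ be the $\lambda$ derivative of the logarithm of that density, so that $\E s=0$, and suppose $\E s^2\le Nj$. The main example is $\lambda=\ln T$ for a parent that is quenched by a fixed procedure. Then $s=\beta(U-\E U)$, and $j$ is the heat capacity per particle in units of $k_B$. Everything that follows the input, including reheating, cloning and AQS loading, is arbitrary.

Differentiating the density gives $\partial_\lambda\bar A=\E[sA]$. With patches labeled by the input, the Cauchy--Schwarz inequality yields
\begin{equation}
(\partial_\lambda\bar A)^2\le\rho j\,\cd\ .
\label{lambda}
\end{equation}
Where $\bar A$ is differentiable in $\gamma$, let $\kappa=d\gamma/d\lambda$ be the slope of its level line in the $(\lambda,\gamma)$ plane. Then $\partial_\lambda\bar A=-\kappa\,\partial_\gamma\bar A$, and
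\begin{equation}
\frac{\cd}{\cc^2}\ \ge\ \frac{\kappa^2}{\rho j}\ .
\label{mainAQS}
\end{equation}
At the transition, $\kappa$ is the rate at which the yield strain moves with $\lambda$. If it stays away from zero, the conclusions of Sect.~\ref{crit} hold with $\kT/\mu$ replaced by $\kappa^2/(\rho j)$. In scaling, the three-dimensional data of Ref.~\cite{O18} saturate Eq.~(\ref{mainAQS}), while the two-dimensional data of Ref.~\cite{O20} lie above it.

The width can be bounded without assuming that $\kappa$ exists. Let $\gamma_c$ be any definition of the yield strain, for instance the one of Ref.~\cite{PRS}, where the overlap of a patch first falls to $1/2$. Denote its median by $m(\lambda)$ and its interquartile range by $\Delta(\lambda)$. \emph{For every $N$,}
\begin{equation}
\frac1{\lambda_2-\lambda_1}\int_{\lambda_1}^{\lambda_2}\!\Delta\,d\lambda\ \ge\
\frac{|m(\lambda_2)-m(\lambda_1)|}{\big\lceil\frac6\pi\sqrt{Nj}\,(\lambda_2-\lambda_1)\big\rceil}\ .
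\label{IQR}
\end{equation}

To see this, let $f_\lambda(\gamma)$ be the probability that $\gamma_c\le\gamma$. By Eq.~(\ref{lambda}), $|\partial_\lambda\arcsin\sqrt{f_\lambda}|\le\sqrt{Nj}/2$. A change of $\lambda$ by at most $\ell=\pi/(6\sqrt{Nj})$ thus moves the arcsine by at most $\pi/12$, which is the distance from $f=1/2$ to $f=1/4$ or $3/4$. Hence $m(\lambda')$ lies between the quartiles at $\lambda$ whenever $|\lambda'-\lambda|\le\ell$. Now divide $[\lambda_1,\lambda_2]$ into $\lceil(\lambda_2-\lambda_1)/\ell\rceil$ equal cells. At every point of a cell, $\Delta$ is at least the change of $m$ across that cell. Averaging over the cells gives Eq.~(\ref{IQR}).

So if two parent temperatures give median yield strains that differ by a finite amount, and $j$ is bounded, the mean width between them is at least of order $N^{-1/2}$. For the critical point between brittle and ductile yield~\cite{O18}, $\lambda$ is itself the control parameter. There the argument leading to Eq.~(\ref{nu}) gives $\nu\ge2/d$ with no condition on $\kappa$.

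\subsection{The replica correlators}

The correlators of Ref.~\cite{PRS} describe fluctuations \emph{within} a patch, and they obey a bound of their own. In that protocol the replicas of a patch are independent, and each starts from velocities drawn at a temperature $T_h$. Up to a constant factor, the space integrals of the four-point, replicon and longitudinal correlators are
\begin{align}
\chi_\Gamma&=V\,\overline{\langle Q_{12}^2\rangle-\langle Q_{12}\rangle^2}\ ,\nonumber\\
\chi_R&=V\,\overline{\langle Q_{12}^2\rangle-2\langle Q_{12}Q_{13}\rangle+\langle Q_{12}\rangle^2}\ ,
\end{align}
and $\chi_L=2\chi_R-\chi_\Gamma$.

Let $q_1$ be the average of $Q_{12}-\langle Q_{12}\rangle$ over replica 2 at fixed replica 1, and define $q_2$ in the same way~\cite{H48}. By independence and the symmetry of $Q_{12}$,
\begin{align}
\chi_R&=V\,\overline{\langle(Q_{12}-\langle Q_{12}\rangle-q_1-q_2)^2\rangle}\ \ge\ 0\ ,\nonumber\\
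\chi_\Gamma-\chi_R&=2V\,\overline{\langle q_1^2\rangle}\ .
\end{align}
Now take $\lambda=\ln T_h$, keeping the rest of the protocol fixed. For replica $a$, the logarithmic derivative $s_a$ is its initial kinetic energy over $k_BT_h$, minus the mean. Its variance is $Nd/2$. Therefore
\begin{equation}
\partial_\lambda\langle Q_{12}\rangle=\langle Q_{12}(s_1+s_2)\rangle=2\langle q_1s_1\rangle\ ,
\end{equation}
and the square of this derivative is at most $2Nd\,\langle q_1^2\rangle$. Averaging over patches and using Jensen's inequality,
\begin{equation}
\chi_\Gamma\ \ge\ \chi_R-\chi_L\ \ge\ \frac{(\partial_\lambda\bar Q_{12})^2}{\rho d}
=\frac{\kappa_h^2}{\rho d}\,\cc^2\ .
\label{replica}
\end{equation}
Here $\kappa_h$ is the slope of the level line of the mean overlap with respect to $\ln T_h$.

If $\kappa_h$ stays away from zero, an infinitely steep transition forces $\chi_\Gamma$ to diverge, as Ref.~\cite{PRS} proposed. However, the divergence is then at least as fast as $S^2$, whereas the fluctuation-dissipation argument used there suggested $\chi_\Gamma\propto S$. The laws $S\sim\sqrt N$ and $\chi_\Gamma\sim\sqrt N$ can both be asymptotic only if $\kappa_h=O(N^{-1/4})$ at the steepest point. This statement concerns $\chi_\Gamma$ as defined above. An estimator that subtracts the overlap of each pair of replicas, in place of the patch mean, measures a different quantity.

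\subsection{Elastoplastic models}

In lattice models the strain can again be moved into the initial distribution, even in AQS conditions. Take $N$ sites whose initial stresses $\sigma_i^0$ are independent, with a density $p$ supported in the stable range. Loading raises all stresses at the rate $\mu_e$. A site that reaches its threshold yields and redistributes stress. The kernel, the order of updates and the random stress drops are arbitrary, provided that they do not refer to $\gamma$ explicitly. This includes the Eshelby kernel in any dimension.

Put $z_i=\sigma_i^0+\mu_e\gamma$. The response is elastic until the first site reaches its threshold. Both the stress pattern at that moment and the strain that remains to be applied are determined by the $z_i$. The mean of any observable of the final state is therefore
\begin{equation}
\bar A(\gamma)=\int a(z)\prod_{i=1}^Np(z_i-\mu_e\gamma)\,dz_i\ ,
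\end{equation}
with a function $a$ that does not depend on $\gamma$. Suppose that $p$, extended by zero, is absolutely continuous with $J=\int p'^2/p<\infty$. Differentiating and using the Cauchy--Schwarz inequality gives
\begin{equation}
\cc^2\ \le\ \mu_e^2J\,\cd\ ,\qquad \cd=N\,{\rm Var}\,A\ .
\label{EPM}
\end{equation}
The effective random field of Ref.~\cite{RT} thus has a variance of at least $1/(\mu_e^2J)$ in finite dimensions too, and $\theta\le1/2$.

The density used in Ref.~\cite{R22} vanishes linearly at its edges, so $J$ diverges logarithmically. For $0\le A\le1$ we can use the Cauchy--Schwarz inequality in the form
\begin{equation}
\sqrt{ab}+\sqrt{(1-a)(1-b)}\ \ge\ \Big[\int\!\sqrt{p(z)p(z-\mu_e\delta)}\,dz\Big]^N,
\end{equation}
with $a$ and $b$ as in Eq.~(\ref{KL}). For such a density the integral is $1-O(\delta^2\ln\frac1\delta)$. For $a=3/4$ and $b=1/4$ the left side is $\sqrt3/2$. The width is therefore at least of order $(N\ln N)^{-1/2}$.

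\section{Summary and Conclusions}
\label{summary}

We have derived exact bounds on the width of the yielding transition and on its correlation length. For thermal loading of an equilibrated glass, for state following and for step strain, the inequality $\cc^2\le\beta\mu\cd$ holds at every system size. It implies $\theta\le1/2$, the finite-size bound $\nu\ge2/d$, and long-range correlations wherever the loading curve is singular. If the initial response is elastic and $\theta=1/2$ holds in the form of a data collapse, the frozen stress enters the yield strain as an independent Gaussian. The inequality also holds in athermal elastoplastic models with any kernel.

The results are bounds, and they leave several matters open. We have not shown that $\theta$ equals $1/2$, and rare regions may well make it smaller. Nor have we shown that a spinodal exists in finite dimensions. For AQS loading of particles, the bounds contain the sensitivity of yield to preparation, which must be measured. Continuous thermal loading at a temperature different from that of the parent is covered only in that same way.

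Equation~(\ref{conv}) suggests a direct test. Adding $\sigma_f/\mu_0$ to the yield strain of each sample should narrow the distribution, removing $\kT/(V\mu_0)$ from its variance. The remainder $R$ carries the information about the mechanism of failure, and it is the natural object for future theory.

\appendix

\section{The response identity}
\label{appA}

Let $A$ be bounded. Denote by $b_n(X')$ the mean of $A$ when the state is $X'$ just after the first affine step and $n$ full steps remain. This function depends on neither $u$ nor $X_0$. Because the shear preserves volume,
\begin{align}
\bar A(u+nh)&=\int P_0(X)\,b_n(\Lambda_uX)\,dX\nonumber\\
&=\int P_0(\Lambda_{-u}X')\,b_n(X')\,dX'\ .
\label{shift}
\end{align}
At $u=h$ this expression describes $n+1$ full steps applied to $P_0$. The protocol with $u=0$ and $n+1$ full steps differs only by an initial relaxation, which leaves $P_0$ unchanged. The two expressions agree, so $\bar A$ is continuous across multiples of $h$. This is the only place where the invariance of $P_0$ under $K$ is used.

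All the dependence on $u$ in Eq.~(\ref{shift}) is in the first factor, and
\begin{equation}
\partial_uP_0(\Lambda_{-u}X')=\beta V\sigma(\Lambda_{-u}X')\,P_0(\Lambda_{-u}X')\ .
\end{equation}
The integral of the absolute value of the right side is $\beta V\,\E|\sigma|$, which is finite and independent of $u$. By Fubini's theorem, and on returning to $X=\Lambda_{-u}X'$,
\begin{equation}
\bar A(\gamma_2)-\bar A(\gamma_1)=\beta V\int_{\gamma_1}^{\gamma_2}\E[\sigma_0A]\,d\gamma
\label{integrated}
\end{equation}
within each interval between multiples of $h$. By continuity it holds for all $\gamma_1$ and $\gamma_2$. No smoothness of $b_n$ is required, so stress drops and bifurcations cause no difficulty.

The integrand is continuous within each interval. This gives Eq.~(\ref{response}), with the right derivative understood at multiples of $h$. If $A$ is unbounded but $\E A^2$ is locally bounded in $\gamma$, we truncate $A$ and pass to the limit in Eq.~(\ref{integrated}) by dominated convergence. Equation~(\ref{response}) then holds for almost every $\gamma$.

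The average over the offset is not essential. Fix the offset $\omega$ at the measurement, and prepare the parent in equilibrium at offset $\omega-\gamma$. Equation~(\ref{shift}) holds as before, except that the normalization of $P_0$ now depends on $u$. Its derivative replaces $\sigma_0$ by $\sigma_0-\E\sigma_0$. Since $K$ preserves equilibrium at each offset, Eqs.~(\ref{response}) and (\ref{main}) follow with this replacement, which is also made in the definition of $\mu$.

\section{The work identity and the limit law}
\label{appB}

For a bounded function $f$, write $Kf$ for its mean after one relaxation. One loading step, weighted by its work, preserves $P_0$:
\begin{align}
&\int P_0(X)\,e^{-\beta[U(\Lambda_hX)-U(X)]}\,(Kf)(\Lambda_hX)\,dX\nonumber\\
&\qquad=\int P_0(X')\,(Kf)(X')\,dX'=\int P_0f\,dX\ .
\end{align}
Iterating gives $\E[f(X_k)e^{-\beta W_\delta}]=\E f(X_0)$. Now choose for $f(X)$ the mean of $F$ over trajectories that start at $X$. The Markov property gives Eq.~(\ref{work}).

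Under the hypothesis (\ref{elastic}),
\begin{equation}
\beta W_\delta=xZ+x^2/2+o(1)
\label{LAN}
\end{equation}
in probability. For $0\le A\le1$, Eq.~(\ref{work}) gives
\begin{align}
\bar A(\gamma+\delta)-\bar A(\gamma)&=\E[A(1-e^{-\beta W_\delta})]\nonumber\\
&\le\E\max(0,1-e^{-\beta W_\delta})\ .
\end{align}
The last average is that of a bounded continuous function of $\beta W_\delta$. It tends to $\Phi(x/2)-\Phi(-x/2)$. The same bound for $1-A$ completes the proof of Eq.~(\ref{sharp}).

For Eq.~(\ref{conv}) we use the standard proof of H\'ajek's convolution theorem~\cite{Hajek}. Put $\eta=(\gamma_Y-\gamma^*)/w_0$, and let $\phi(t)$ be the characteristic function of its limit law. The pair $(\eta,Z)$ is tight, so we may pass to a subsequence along which it converges.

The weights $e^{-\beta W_\delta}$ are nonnegative and have mean one. They converge in law to $e^{-xZ-x^2/2}$, which also has mean one. They are therefore uniformly integrable.

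Since $\gamma^*/w_0\to\infty$, we have $\gamma_Y\ge\delta$ with probability tending to one. On that event the trajectory $(X_k,X_{k+1},\dots)$ has yield strain $\gamma_Y-\delta$, and $\delta/w_0\to x$. Applying Eq.~(\ref{work}) to $F=e^{it\eta}$ and taking the limit,
\begin{equation}
\E\,e^{it\eta-xZ}=e^{itx+x^2/2}\,\phi(t)
\end{equation}
for all $x>0$ and all real $t$. Both sides are entire functions of $x$, because $Z$ is Gaussian. We may therefore set $x=-i(t+t')$ with $t'$ real. With $R=\eta+Z$ this gives
\begin{equation}
\E\,e^{itR+it'Z}=\big[e^{t^2/2}\phi(t)\big]\,e^{-t'^2/2}\ .
\end{equation}
The right side factorizes, so $R$ and $Z$ are independent in the limit. It is the same for every subsequence, so the full sequence converges. Finally $w_0Z=\sigma_f/\mu_0$, which gives Eq.~(\ref{conv}). Setting $t'=0$ shows that $|\phi(t)|\le e^{-t^2/2}$.

\end{document}
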